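\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathcal C}
\newcommand{\CL}{\mathcal L}
\renewcommand{\phi}{\varphi}

\title{A short proof of the stochastic PDE limit\\ of the dynamic ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Corwin, Ghosal and Matetski showed that the diffusively rescaled height function of the dynamic ASEP with $q=e^{-\eps}$ converges to a space-time Ornstein--Uhlenbeck process. They used a microscopic Hopf--Cole transform on the line, and a separate Da Prato--Debussche argument for generalized rates on a ring. We prove both theorems by one elementary argument, applied to the height function itself. The main step, averaging the product of two neighbouring slopes, follows from Dynkin's formula. The proof also covers the generalized rates on the line.
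\end{abstract}

\tableofcontents

\section{Introduction}

Borodin's dynamic ASEP \cite{Bor} is a random evolution of a path $s_t:\Z\to\Z$ with steps $\pm1$. It has parameters $q\in(0,1)$ and $\alpha>0$. A local maximum at a site $i$ moves down by $2$ at rate $a^\downarrow(z)$, and a local minimum moves up by $2$ at rate $a^\uparrow(z)$, where $z=s_t(i)-\log_q\alpha$ and
\begin{equation}\label{eq:rates}
a^\downarrow(z)=\frac{q(1+q^{-z})}{1+q^{1-z}},\qquad a^\uparrow(z)=\frac{1+q^{-z}}{1+q^{-1-z}}.
\end{equation}
These rates push the path towards the level $\log_q\alpha$. Corwin, Ghosal and Matetski \cite{CGM} proved that for $q=e^{-\eps}$ this push becomes, in the diffusive limit, a linear restoring force in a stochastic heat equation (SHE). We give a short proof of their result.

Earlier work on the model concerned its exact structure: moment formulas were found in \cite{Bor}, and a Markov duality and a stationary measure in \cite{BC}. We use none of these. For the usual ASEP in the same regime, Gaussian fluctuations go back to \cite{DPS,DG}. Other weakly biased corner flip dynamics are studied in \cite{EL,GHR}.

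\subsection{Main results}

\subsubsection{Full line results}

The limiting equation is $\partial_tZ=\partial_x^2Z+AZ+\sqrt2\,\xi$, where $A$ is a constant and $\xi$ is a space-time white noise independent of $Z_0$. For continuous initial data of at most exponential growth, its solution is the space-time Ornstein--Uhlenbeck process
\begin{equation}\label{eq:OU}
Z_t=e^{t(\partial_x^2+A)}Z_0+\sqrt2\int_0^te^{(t-r)(\partial_x^2+A)}\,\xi(dr).
\end{equation}
We give spaces of continuous functions the topology of locally uniform convergence, and $D([0,\infty),\CC(\R))$ the Skorokhod topology. Height functions are interpolated linearly in space, $\Rightarrow$ is convergence in law, and $\|X\|_n=(\E|X|^n)^{1/n}$. The following is \cite[Theorem~1.1]{CGM}.

\begin{thm}\label{thm:line}
Fix $\alpha>0$, let $q=e^{-\eps}$, and put $h^\eps_t(x)=\sqrt\eps\,\big(s_{\eps^{-2}t}(\eps^{-1}x)-\log_q\alpha\big)$. Suppose that there are $u>0$ and $\beta\in(0,\frac14)$ such that, for every integer $k\ge1$ and uniformly in $\eps,x,x'$,
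\begin{equation}\label{eq:near}
\big\|e^{|h^\eps_0(x)|}\big\|_{2k}\le C_ke^{u|x|},\qquad
\|h^\eps_0(x)-h^\eps_0(x')\|_{2k}\le C_k|x-x'|^{2\beta}e^{u(|x|+|x'|)}.
\end{equation}
If $h_0^\eps\Rightarrow Z_0$ in $\CC(\R)$, then $h^\eps\Rightarrow Z$ in $D([0,\infty),\CC(\R))$, where $Z$ is given by \eqref{eq:OU} with $A=-\frac14$.
\end{thm}

The proof in \cite{CGM} passes to a Hopf--Cole transform of the height. It bounds the moments of the transform by a chaos series, and identifies the noise through a version of the key estimate of Bertini and Giacomin \cite{BG}. We replace these steps by two observations. Let $W=\pm1$ be the product of the two slopes at a site.

First, $h^\eps$ itself solves a discrete SHE. Its noise has bounded intensity, close to $2(1-W)$, and its drift is close to $-\frac14(1-W)h^\eps$. Since $|W|=1$, moment bounds and tightness follow from Gr\"onwall's lemma, without any averaging.

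Second, $W$ averages to zero for a simple reason. Let $I_k$ be a space-time average of the product of two slopes at distance $k$. All rates are $1+O(\eps)$, so Dynkin's formula shows that the second differences of $k\mapsto I_k$ are $O(\eps)$, with a Neumann condition at $k=1$. Thus $I_1$ is close to the mean of $I_1,\dots,I_\ell$ when $\ell\approx\delta\eps^{-1/2}$ and $\delta$ is small. In this mean the slopes telescope to an increment of $h^\eps$, which vanishes by tightness.

Several ingredients come from earlier work. The equation for the height appears, on the ring, in \cite[Section~5.1]{CGM}. Proving tightness from the mild formulation is standard; see \cite{BG}. The closest precedent for the averaging step is the work of Dembo and Tsai \cite{DT}, which builds on a sketch of Quastel \cite{Qua}. From it we take the use of blocks of length $\delta\eps^{-1/2}$, on which the mean slope is controlled by the continuity of the height. They pass to block averages through entropy bounds and the one-block and two-blocks estimates, all of which Dynkin's formula replaces here. The closed equation for products of two slopes is the classical self-duality of symmetric exclusion \cite[Chapter~VIII]{Lig}. Replacing one factor of such a product by a block average is also a step in the equilibrium argument of \cite{GJS}.

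\subsubsection{Periodic results}

Fix $\chi\in\Z$ and let $N\equiv\chi\pmod 2$. The generalized dynamic ASEP of \cite{CGM} lives on paths $s:\Z\to\R$ with steps $\pm1$ and $s(i+N)=s(i)+\chi$. Each flip is repeated periodically. The rates are \eqref{eq:rates} with $z=\ff(s(i)-\chi i/N)$, for a given function $\ff$.

\begin{assumption}\label{a:f}
The function $\ff:\R\to\R$ is measurable and locally bounded, and $\ff(y)/y\to\fa\in\R$ as $|y|\to\infty$.
\end{assumption}

Write $\T=\R/\Z$, and let $\|\cdot\|_{\CC^\eta}$ be the $\eta$-H\"older norm on $\T$.

\begin{thm}\label{thm:ring}
Let Assumption~\ref{a:f} hold. Put $\eps=1/N$, $q=e^{-\eps}$ and $h^\eps_t(x)=\sqrt\eps\,\big(s_{\eps^{-2}t}(\eps^{-1}x)-\chi x\big)$. Suppose that $h_0^\eps\Rightarrow Z_0$ in $\CC(\T)$, and that $\limsup_{\eps\to0}\E\|h_0^\eps\|_{\CC^\eta}<\infty$ for some $\eta\in(0,\frac12)$. Then $h^\eps\Rightarrow Z$ in $D([0,\infty),\CC(\T))$, where $Z$ is given by \eqref{eq:OU} on $\T$ with $A=-\fa/4$. Moreover, for every $T>0$,
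\begin{equation}\label{eq:holder}
\limsup_{\eps\to0}\E\sup_{t\le T}\|h^\eps_t\|_{\CC^\eta}<\infty.
\end{equation}
\end{thm}

This contains \cite[Theorem~1.6]{CGM}. That theorem also assumes $\eta>\frac13$, $\E\|h_0^\eps-Z_0\|_{\CC^\eta}\to0$, $\fa\ge0$, and $|\ff(y)-\ff(0)-\fa y|\le c|y|^\gamma$ with $\gamma<\frac12$. Its proof estimates a renormalized product of gradients in a space of distributions, following Da Prato and Debussche \cite{DD}. The authors of \cite{CGM} expected the convergence for general $\ff$ to hold on the line too. This is part of Theorem~\ref{thm:main} below.

\subsection{Notation and standard tools}

We treat both geometries at once. Let $\Lambda$ be $\R$ or $\T$, and let $\Lambda_\eps$ be $\eps\Z$ or $\eps\Z/\Z$ respectively. On $\T$, $|x|$ is the distance to $0$. The parameter $\eps\le\frac14$ tends to $0$ along a sequence and is usually dropped from superscripts. Constants $C$ never depend on $\eps$. We write $(f,g)=\int_\Lambda fg$ and
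\[
(f,g)_\eps=\eps\sum_{x\in\Lambda_\eps}f(x)g(x),\qquad
\Delta_\eps f(x)=\eps^{-2}\big(f(x+\eps)-2f(x)+f(x-\eps)\big).
\]
The parabolic distance between $(t,x)$ and $(t',x')$ is $d=|t-t'|^{1/2}+|x-x'|$. A \emph{box} is a set $B=[0,T]\times\{x\in\Lambda:|x|\le L\}$, and $[F]_{\eta,B}$ is the $\eta$-H\"older seminorm of $F$ on $B$ for the distance $d$. Angle brackets denote predictable covariations, and martingales start from $0$. We use three textbook facts.

\begin{itemize}
\item[(F1)] \emph{Martingale moments.} If $\langle U\rangle_T\le v$ and the jumps of the martingale $U$ have size at most $j$, for constants $v$ and $j$, then $\|U_T\|_n\le C_n(\sqrt v+j)$. Indeed, $\exp(\lambda U-\lambda^2\langle U\rangle)$ is a supermartingale for $|\lambda|j\le1$ \cite[Chapter~26]{Kal}, and one takes $\lambda=\pm(\sqrt v+j)^{-1}$.
\item[(F2)] \emph{Kolmogorov's criterion} \cite[Section~1.4]{Kun}. If a continuous random field on $B$ satisfies $\|F_t(x)-F_{t'}(x')\|_n\le R\,d^\theta$, then $\E[F]_{\eta,B}\le CR$ for $0<\eta<\theta-3/n$, with $C=C(B,n,\theta,\eta)$.
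\item[(F3)] \emph{Martingale central limit theorem} \cite[Theorem~7.1.4]{EK}. Consider $\R^m$-valued martingales with continuous brackets, whose jumps are bounded by constants tending to $0$. If for each $t$ the brackets converge in probability to $t\Sigma$, with $\Sigma$ a deterministic matrix, then the martingales converge in law to a Brownian motion with covariance $\Sigma$.
\end{itemize}

\subsection*{Outline}

Section~\ref{sec:SHE} derives the equation for the height, states the general convergence theorem, and deduces Theorem~\ref{thm:line}. Section~\ref{sec:moments} proves tightness and Section~\ref{sec:limit} identifies the limit. Theorem~\ref{thm:ring} is deduced in Section~\ref{sec:ring}.

\section{Microscopic SHE for the height and proof of Theorem~\ref{thm:line}}\label{sec:SHE}

From now on $q=e^{-\eps}$, and $h=h^\eps$ is defined as in Theorem~\ref{thm:line} on the line and as in Theorem~\ref{thm:ring} on the ring. On the line we set $\chi=0$. In both cases the rates at site $i$ are \eqref{eq:rates} with
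\[
z=\ff\big(\eps^{-1/2}h(\eps i)\big),
\]
where $\ff$ satisfies Assumption~\ref{a:f}. The original model is the case $\ff(y)=y$. Put $A=-\fa/4$ and $\kappa=(1+q)/2$, and define the slopes and their products by
\[
\zeta_i=s(i)-s(i-1),\qquad W(\eps i)=\zeta_i\zeta_{i+1}.
\]
A subscript $t$ on a function of the path means that it is evaluated at $s_{\eps^{-2}t}$.

\begin{prop}\label{prop:SHE}
For $x\in\Lambda_\eps$ we have
\begin{equation}\label{eq:SHE}
dh_t(x)=\kappa\Delta_\eps h_t(x)\,dt+b_t(x)\,dt+dM_t(x),
\end{equation}
where $M$ and $b$ have the following properties.
\begin{enumerate}
\item[(1)] The $M(x)$ are martingales with jumps of size $2\sqrt\eps$, no two of which jump together. For some $c_t(x)\in[q,1]$,
\[
d\langle M(x),M(x')\rangle_t=2\eps^{-1}c_t(x)\big(1-W_t(x)\big)\mathbf 1_{x=x'}\,dt.
\]
\item[(2)] Pointwise, $|b|\le\min\{\eps^{-1/2},\,C(1+|h|)\}$. For each $H$, the difference $b-A(1-W)h$ tends to $0$ as $\eps\to0$, uniformly over all paths and sites with $|h|\le H$.
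\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma=(\zeta_{i+1}-\zeta_i)/2$. It equals $1$ at a local minimum, $-1$ at a local maximum and $0$ otherwise, and $\sigma^2=(1-W)/2$. A flip at $i$ adds $2\sigma$ to $s(i)$ and exchanges $\zeta_i$ with $\zeta_{i+1}$. Since
\[
a^\downarrow(z)=1-\frac{1-q}{1+e^{\eps(z-1)}},\qquad a^\uparrow(z)=q+\frac{1-q}{1+e^{\eps(z+1)}},
\]
the flip has rate
\begin{equation}\label{eq:c}
c=\kappa-\sigma\,\frac{1-q}2\tanh\frac{\eps(z+\sigma)}2\ \in[q,1].
\end{equation}
We use this formula also for $\sigma=0$, when the flip does nothing. The process can therefore be built from a rate one Poisson clock at each site, each ring causing a flip with probability $c$.

After rescaling, $h(\eps i)$ jumps by $2\sigma\sqrt\eps$ at rate $\eps^{-2}c$. Compensating these jumps gives martingales as in (1), and the drift $2\eps^{-3/2}\sigma c$. Since $\Delta_\eps h=2\eps^{-3/2}\sigma$, we obtain \eqref{eq:SHE} with
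\[
b=-\frac{1-q}{\eps}\cdot\frac{1-W}2\cdot\frac{\tanh(\sqrt\eps\,w/2)}{\sqrt\eps},\qquad w=\sqrt\eps\,(z+\sigma).
\]
By Assumption~\ref{a:f}, for every $\delta>0$ we have $|w-\fa h|\le\delta|h|+C_\delta\sqrt\eps$. Now (2) follows from $|\tanh y|\le\min\{1,|y|\}$, from $\tanh y=y+O(y^3)$, and from $1\ge(1-q)/\eps\to1$.
\end{proof}

Both of our main results come from the next theorem.

\begin{thm}\label{thm:main}
Let $\Lambda$ be $\R$ or $\T$, and let Assumption~\ref{a:f} hold. Suppose that $h^\eps_0\Rightarrow Z_0$ in $\CC(\Lambda)$, and that for some $u\ge0$ the random variables $R^\eps=1+\sup_xe^{-u|x|}|h_0^\eps(x)|$ are tight. Then $h^\eps\Rightarrow Z$ in $D([0,\infty),\CC(\Lambda))$, where $Z$ is given by \eqref{eq:OU} with $A=-\fa/4$.
\end{thm}

\begin{proof}
Suppose first that the initial data are deterministic and that, for some $R\ge1$,
\begin{equation}\label{eq:det}
|h_0^\eps(x)|\le Re^{u|x|},\qquad h^\eps_0\to Z_0\ \text{ locally uniformly}.
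\end{equation}
Corollary~\ref{cor:tight} gives a tight family of continuous fields $\bar h$ such that $h-\bar h\to0$ locally uniformly in probability. Proposition~\ref{prop:limit} shows that every limit point has the law of \eqref{eq:OU}. This proves the theorem under \eqref{eq:det}.

In general, every subsequence has a further subsequence along which $(h_0^\eps,R^\eps)$ converges in law. By Skorokhod's representation theorem we may take this convergence to be almost sure. Then \eqref{eq:det} holds for almost every realization, with $R=\sup_\eps R^\eps$. Conditioning on the initial data and using bounded convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Apply (F2) to $h_0^\eps$ on $[m,m+1]$, viewed as a field constant in time. With \eqref{eq:near} and $k$ large, this gives $\E\sup_{[m,m+1]}|h^\eps_0|\le Ce^{2u|m|}$ for $m\in\Z$. Summing over $m$ gives $\E\sup_xe^{-(2u+1)|x|}|h_0^\eps(x)|\le C$. So Theorem~\ref{thm:main} applies, with $\fa=1$.
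\end{proof}

\section{Moment bounds for the height function}\label{sec:moments}

Let $P_t=e^{t\kappa\Delta_\eps}$. Thus $P_tg(x)=\E g(x+S_t)$, where the random walk $S$ makes each of the jumps $\pm\eps$ at rate $\kappa\eps^{-2}$. This formula makes sense for all $x\in\Lambda$ and commutes with linear interpolation. Put
\[
Y_t=h_t-P_th_0.
\]
In this section $h_0$ is deterministic, $|h_0(x)|\le Re^{u|x|}$ with $R\ge1$, and constants do not depend on $h_0$ or $R$.

\begin{prop}\label{prop:moments}
Fix $n\ge2$, $\theta\in(0,\frac12)$ and a box $B$ with time horizon $T$. Then
\begin{align}
\|h_t(x)\|_n&\le CRe^{u|x|} &&\text{for } t\le T,\ x\in\Lambda,\label{eq:m1}\\
\|Y_t(x)-Y_{t'}(x')\|_n&\le CR\,(d^\theta+\sqrt\eps) &&\text{for } (t,x),(t',x')\in B,\ \ x,x'\in\Lambda_\eps.\label{eq:m2}
\end{align}
\end{prop}

Define the kernel $p$ on $\Lambda_\eps$ by $P_tg(x)=(p_t(x-\cdot),g)_\eps$, and set $p_t=0$ for $t<0$. For $t,t'\le T$ and $x,x'\in\Lambda_\eps$, let
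\[
K_r(y)=p_{t-r}(x-y)-p_{t'-r}(x'-y).
\]
Since $0\le p\le\eps^{-1}$, we have $|K|\le\eps^{-1}$. We need only two more kernel estimates.

\begin{lemma}\label{lem:kernel}
For $v\ge0$ and $t,t'\le T$,
\begin{equation}\label{eq:kernel}
P_te^{v|\cdot|}(x)\le C_{v,T}\,e^{v|x|},\qquad \int_0^T(K_r,K_r)_\eps\,dr\le C(d+d^2).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is trivial on $\T$. On $\R$ it holds because $\cosh(vx)$ is an eigenfunction of $\Delta_\eps$, with eigenvalue $2\eps^{-2}(\cosh v\eps-1)\le C_v$.

The Fourier transform of $p_t$ is $e^{-t\mu(k)}$, where $\mu(k)=2\kappa\eps^{-2}(1-\cos\eps k)\ge2k^2/\pi^2$ for $|k|\le\pi/\eps$. On the line, Parseval's identity gives
\[
\int_\R(K_r,K_r)_\eps\,dr=\int_{-\pi/\eps}^{\pi/\eps}\frac{1-e^{-\mu(k)|t-t'|}\cos(k(x-x'))}{\mu(k)}\,\frac{dk}{2\pi}.
\]
The numerator is at most $\min\{2,\ \mu(k)|t-t'|+k^2|x-x'|^2\}$. So the integrand is at most $C\min\{k^{-2},d^2\}$, and the integral is at most $Cd$. On the ring the integral becomes a sum over $k\in2\pi\Z\cap(-\pi/\eps,\pi/\eps]$. The nonzero modes again contribute at most $Cd$, and the zero mode contributes $|t-t'|\le d^2$.
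\end{proof}

\subsection{Proof of Proposition~\ref{prop:moments}}

Variation of constants in \eqref{eq:SHE} gives
\begin{equation}\label{eq:mild}
Y_t(x)-Y_{t'}(x')=\int_0^T(K_r,b_r)_\eps\,dr+\int_0^T(K_r,dM_r)_\eps.
\end{equation}
All sums converge, because for fixed $\eps$ the height grows at most linearly in space. As a function of its upper limit, the last integral is a martingale. By Proposition~\ref{prop:SHE}(1), its jumps are at most $2\sqrt\eps$ and its bracket is at most $4\int_0^T(K_r,K_r)_\eps\,dr$. Hence (F1) and \eqref{eq:kernel} give
\begin{equation}\label{eq:noise}
\Big\|\int_0^T(K_r,dM_r)_\eps\Big\|_n\le C\big(\sqrt{d+d^2}+\sqrt\eps\big).
\end{equation}

Let $m(t)=\sup_{x\in\Lambda_\eps}e^{-u|x|}\|h_t(x)\|_n$, and use \eqref{eq:mild} and \eqref{eq:noise} with $t'=0$ and $x'=x$. The bound $|b|\le\eps^{-1/2}$ shows that $m$ is bounded on $[0,T]$ for each $\eps$. The bound $|b|\le C(1+|h|)$ and the first estimate in \eqref{eq:kernel} then give
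\[
m(t)\le CR+C\int_0^tm(r)\,dr.
\]
Gr\"onwall's lemma proves \eqref{eq:m1} on $\Lambda_\eps$, and interpolation extends it to $\Lambda$.

It follows that $\|b_r(y)\|_n\le CRe^{u|y|}$. Write $\iint$ for $\int_0^Tdr\,\eps\sum_y$, and put $v=(u+\theta)/(1-2\theta)$. For two points of $B$, H\"older's inequality and \eqref{eq:kernel} give
\[
\iint|K|e^{u|y|}\le\Big(\iint K^2\Big)^{\theta}\Big(\iint|K|e^{v|y|}\Big)^{1-2\theta}\Big(\iint e^{-|y|}\Big)^{\theta}\le Cd^\theta.
\]
So the first integral in \eqref{eq:mild} has $L^n$ norm at most $CRd^\theta$. Together with \eqref{eq:noise}, this proves \eqref{eq:m2}.\qed

\subsection{Tightness}

Let $\bar Y$ agree with $Y$ at the times in $\eps^2\Z$ and be linear in time between them. Put $\bar h_t=P_th_0+\bar Y_t$.

\begin{cor}\label{cor:tight}
For every box $B$ and every $\eta\in(0,\frac12)$,
\begin{equation}\label{eq:bar}
\E[\bar Y]_{\eta,B}\le CR,\qquad \E\sup_B|h-\bar h|\le C\eps^\eta.
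\end{equation}
Under \eqref{eq:det}, the fields $\bar h$ are tight in $\CC([0,\infty)\times\Lambda)$.
\end{cor}

\begin{proof}
Choose $\theta<\frac12$ and $n$ with $\eta<\theta-3/n$. Distinct points of the grid $\eps^2\Z_{\ge0}\times\Lambda_\eps$ have $d\ge\eps$. So \eqref{eq:m2}, on a slightly larger box, bounds increments between grid points by $CRd^\theta$ in $L^n$. On each grid cell $\bar Y$ is affine in each variable. Varying one coordinate at a time therefore extends this bound to all increments of $\bar Y$ in $B$, and (F2) gives the first estimate.

In a time step of length $\eps^2$, the value of $h$ at a site moves by at most $2\sqrt\eps$ times the number of clock rings there, which is Poisson with mean $1$. The value of $P_th_0$ moves by at most $2\sqrt\eps$, because $|\Delta_\eps h_0|\le2\eps^{-3/2}$. The box involves $O(\eps^{-3})$ of these Poisson variables, so their maximum has $L^n$ norm $O(\eps^{-3/n})$. As $h-\bar h=Y-\bar Y$, we get $\E\sup_B|h-\bar h|\le C\eps^{1/2-3/n}\le C\eps^\eta$.

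Since $\bar Y_0=0$, the first estimate makes $\bar Y$ tight. It remains to check that the functions $P_th_0(x)=\E h_0(x+S_t)$ are bounded and equicontinuous on $B$. The variables $h_0(x+S_t)$ are bounded in $L^2$ by \eqref{eq:kernel}. Also $\E|S_t-S_{t'}|^2\le2|t-t'|$, and under \eqref{eq:det} the $h_0^\eps$ are equicontinuous on compact sets. Hence, as $d\to0$, the difference $h_0(x+S_t)-h_0(x'+S_{t'})$ tends to $0$ in probability, and so in $L^1$, uniformly on $B$ and in $\eps$.
\end{proof}

\section{Identification of the limit of the height function}\label{sec:limit}

Throughout this section we assume \eqref{eq:det}.

\begin{prop}\label{prop:limit}
Every limit point of $\bar h$ has the law of \eqref{eq:OU} with $A=-\fa/4$.
\end{prop}

The next lemma removes $W$ from both the bracket and the drift in Proposition~\ref{prop:SHE}.

\begin{lemma}\label{lem:key}
For $t\ge0$ and $\phi\in\CC_c^\infty(\Lambda)$, the following limits hold in probability:
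\begin{equation}\label{eq:key}
\int_0^t(W_r,\phi)_\eps\,dr\to0,\qquad \int_0^t(W_rh_r,\phi)_\eps\,dr\to0.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$ define
\[
Q^k=\eps\sum_i\phi(\eps i)\,\zeta_i\zeta_{i+k},\qquad I_k=\int_0^tQ^k_r\,dr,
\]
where $i$ runs over $\Z$ or $\Z/N\Z$. We adopt the convention $Q^0=Q^1$ and $I_0=I_1$. The first claim is that $I_1\to0$. Below $1\le k\le\eps^{-1/2}$, and constants do not depend on $k$. On the ring this ensures $k\le N-2$, so $i$ and $i+k$ are neighbours only when $k=1$.

The generator $\CL$ of $s$ exchanges $\zeta_j$ and $\zeta_{j+1}$ at the rate \eqref{eq:c}, which lies in $[1-\eps,1]$. Only $O(\eps^{-1})$ of these exchanges affect $Q^k$, and each changes it by $O(\eps)$. Replacing all rates by $1$ therefore changes $\CL Q^k$ by $O(\eps)$. With unit rates, the generator maps $\zeta_i\zeta_{i+k}$ to
\[
\big(\zeta_{i-1}\zeta_{i+k}+\zeta_i\zeta_{i+k+1}-2\zeta_i\zeta_{i+k}\big)
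+\mathbf 1_{k\ge2}\big(\zeta_{i+1}\zeta_{i+k}+\zeta_i\zeta_{i+k-1}-2\zeta_i\zeta_{i+k}\big).
\]
Sum this against $\eps\phi(\eps i)$. Shifting the argument of $\phi$ by $\eps$ costs $O(\eps)$, so
\begin{equation}\label{eq:LQ}
\CL Q^k=2\big(Q^{k+1}-2Q^k+Q^{k-1}\big)+O(\eps).
\end{equation}
By Dynkin's formula,
\[
\int_0^t(\CL Q^k)_r\,dr=\eps^2\big(Q^k_t-Q^k_0-U_t\big),
\]
where $U$ is a martingale. It has jumps of size $O(\eps)$ at total rate $O(\eps^{-3})$, so $\E U_t^2\le C\eps^{-1}$. Since $|Q^k|\le C$, the right side is $O(\eps^{3/2})$ in $L^2$. Thus \eqref{eq:LQ} gives $\|I_{k+1}-2I_k+I_{k-1}\|_2\le C\eps$. Summing twice, starting from $I_1-I_0=0$, we find
\begin{equation}\label{eq:Ik}
\|I_k-I_1\|_2\le C\eps k^2.
\end{equation}

Fix $\delta\in(0,1)$, and let $\ell=\lfloor\delta\eps^{-1/2}\rfloor$ and $J=\ell^{-1}\sum_{k=1}^\ell I_k$. By \eqref{eq:Ik}, $\|J-I_1\|_2\le C\delta^2$ with $C$ independent of $\delta$. In $J$ the second slope telescopes:
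\[
\frac1\ell\sum_{k=1}^\ell\zeta_{i+k}=\frac{h(\eps i+\eps\ell)-h(\eps i)}{\sqrt\eps\,\ell}+\chi\eps.
\]
Here $\sqrt\eps\,\ell\to\delta$ and $\eps\ell\to0$. By Corollary~\ref{cor:tight}, the right side tends to $0$ in probability, uniformly over times in $[0,t]$ and $\eps i\in\operatorname{supp}\phi$. Hence $J\to0$ in probability, and Chebyshev's inequality gives
\[
\limsup_{\eps\to0}\mathbb P(|I_1|>2\delta)\le C\delta^2.
\]
Since $\delta$ is arbitrary, the first limit follows.

For the second, fix $\delta>0$ again. By Corollary~\ref{cor:tight} there are finitely many deterministic functions $G$ such that, for small $\eps$ and with probability at least $1-\delta$, the field $h$ is within $\delta$ of one of them on $[0,t]\times\operatorname{supp}\phi$. We may take each $G_r(x)$ to be a finite sum of terms $\mathbf 1_{r\le t'}\psi(x)$ with $\psi$ smooth. The first limit gives $\int_0^t(W_rG_r,\phi)_\eps\,dr\to0$ for each $G$. Since $|W|=1$, replacing $h$ by the nearby $G$ changes the integral by at most $C\delta$. Letting $\delta\to0$ finishes the proof.
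\end{proof}

\subsection{Proof of Proposition~\ref{prop:limit}}

Let $\bar h\Rightarrow Z$ along a subsequence, and let $\phi,\psi\in\CC_c^\infty(\Lambda)$. By \eqref{eq:SHE} and summation by parts,
\[
(M_t,\phi)_\eps=(h_t-h_0,\phi)_\eps-\int_0^t\Big(\kappa(h_r,\Delta_\eps\phi)_\eps+(b_r,\phi)_\eps\Big)dr.
\]
The supremum of $|h|$ over any box is tight. So Proposition~\ref{prop:SHE}(2) and the second limit in \eqref{eq:key} let us replace $b$ by $Ah$, with an error that vanishes in probability. The finite-dimensional distributions of $(M_t,\phi)_\eps$, indexed by $t$ and $\phi$, therefore converge to those of
\begin{equation}\label{eq:weak}
\mathcal M_t(\phi)=(Z_t-Z_0,\phi)-\int_0^t(Z_r,\phi''+A\phi)\,dr.
\end{equation}
On the other hand, the martingale $(M_t,\phi)_\eps$ has jumps of size $O(\eps^{3/2})$. Proposition~\ref{prop:SHE}(1) and the first limit in \eqref{eq:key} give
\[
\big\langle(M,\phi)_\eps,(M,\psi)_\eps\big\rangle_t=2\int_0^t\big(c_r(1-W_r),\phi\psi\big)_\eps\,dr\longrightarrow2t\,(\phi,\psi)
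\]
in probability. By (F3), $\mathcal M$ is a centred Gaussian field with covariance $2\min\{t,t'\}(\phi,\psi)$. Hence $\xi(\mathbf 1_{[0,t]}\otimes\phi)=\mathcal M_t(\phi)/\sqrt2$ extends by isometry to a space-time white noise $\xi$.

It remains to pass from the weak form \eqref{eq:weak} to \eqref{eq:OU}. Integration by parts in time gives
\[
(Z_t,\Phi_t)=(Z_0,\Phi_0)+\int_0^t\big(Z_r,(\partial_r+\partial_x^2+A)\Phi_r\big)\,dr+\sqrt2\,\xi(\mathbf 1_{[0,t]}\Phi)
\]
for $\Phi_r(x)=g(r)\phi(x)$ with $g$ smooth. By linearity and density, this holds for every smooth $\Phi$ with compact support in $[0,t]\times\Lambda$. Fatou's lemma and \eqref{eq:m1} give $\|Z_r(x)\|_2\le CRe^{u|x|}$ for $r\le t$. A spatial cutoff then extends the identity to $\Phi_r=e^{(t-r)(\partial_x^2+A)}\phi$, which decays faster than any exponential, as do its derivatives. For this choice the time integral vanishes, and what remains is \eqref{eq:OU} tested against $\phi$.\qed

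\section{The generalized dynamic ASEP on a ring}\label{sec:ring}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The convergence is Theorem~\ref{thm:main} with $\Lambda=\T$ and $u=0$. For \eqref{eq:holder}, condition on $h_0$ and write
\[
h_t=P_th_0+\bar Y_t+(h_t-\bar h_t).
\]
The first term is an average of translates of $h_0$, so its $\CC^\eta$ norm is at most $\|h_0\|_{\CC^\eta}$. Let $B=[0,T]\times\T$. Since $\bar Y_0=0$, the second term has norm at most $C[\bar Y]_{\eta,B}$. The third is piecewise linear with mesh $\eps$, so its norm is at most $3\eps^{-\eta}\sup_B|h-\bar h|$. Applying \eqref{eq:bar} with $R=1+\sup|h_0|$ gives
\[
\E\Big[\sup_{t\le T}\|h_t\|_{\CC^\eta}\,\Big|\,h_0\Big]\le C\big(1+\|h_0\|_{\CC^\eta}\big).
\]
Taking expectations proves \eqref{eq:holder}.
\end{proof}

\end{document}
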